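\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\mathfrak{Re}}
\renewcommand{\Im}{\mathfrak{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\ov}{\overline}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title[Growth of Sobolev norms for LLL equations]{Growth of Sobolev norms for Lowest Landau Level equations: the exponent $1/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Sobolev norm of order $s>1$ of a solution to the cubic Lowest Landau Level equation, or to the two-component system, is $O(|t|^{(s-1)/5})$. The previous exponent was $(s-1)/4$, for integers $s\geq 3$. Our bound is uniform under perturbation by real time-dependent Hermite multipliers, and we construct an arbitrarily small multiplier for which it is attained.
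\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General introduction}
The Lowest Landau Level (LLL) equation $i\partial_t u=\Pi(|u|^2u)$ models a Bose-Einstein condensate in rapid rotation, see \cite{GGT}. Here $\Pi$ is the orthogonal projector of $L^2(\C)$ onto the Bargmann-Fock space $\E$, which has the orthonormal basis
$$\phi_n(z)=\frac{1}{\sqrt{\pi n!}}z^ne^{-|z|^2/2},\qquad n\in\N=\{0,1,\dots\}.$$
We consider the two-component version of this equation, with an additional linear term:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&i\partial_t u=\M_1(t)u+\alpha\Pi(|u|^2u)+\beta\Pi(|v|^2u),\qquad (t,z)\in\R\times\C,\\
&i\partial_t v=\M_2(t)v+\gamma\Pi(|v|^2v)+\beta\Pi(|u|^2v),\\
&u(0,\cdot)=u_0\in\E,\quad v(0,\cdot)=v_0\in\E.
\end{aligned}\right.
\end{equation}
The constants $\alpha,\beta,\gamma$ are real, and $\M_1,\M_2$ are \emph{Hermite multipliers}. This means that $\M_j(t)\phi_n=\omega_{j,n}(t)\phi_n$ for some continuous real functions $\omega_{j,n}$, of arbitrary size. Examples are $0$, the harmonic oscillator, and $u\mapsto\Pi(V(t,|z|)u)$ for a real, bounded and continuous potential $V$.

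\subsection{Mathematical motivation}
Let $L^{2,s}_\E=\{u\in\E:\jz^su\in L^2(\C)\}$, where $\jz=(1+|z|^2)^{1/2}$. On $\E$, the norm $\|\jz^su\|_{L^2}$ is equivalent to the harmonic Sobolev norm of order $s$, so its growth measures a transfer to high frequencies.

For the LLL equation and integers $s\geq1$, G\'erard, Germain and Thomann \cite[Theorem 1.2]{GGT} bounded this norm by $C(1+|t|)^{(s-1)/2}$. Schwinte and Thomann \cite{ST} then studied the system
\begin{equation}\label{model}
i\partial_tu=\Pi(|v|^2u),\qquad i\partial_tv=\sigma\Pi(|u|^2v),\qquad\sigma=\pm1.
\end{equation}
For $\sigma=-1$ they proved a bound $C(1+|t|)^s$, and showed with progressive waves that it is optimal (see also \cite{Tho}). The physical case $\sigma=1$ is \eqref{sys} with $\beta=1$, $\alpha=\gamma=0$ and $\M_j=0$. In this case, and for the LLL equation, they obtained \cite[Theorems 1.3 and B.1]{ST}
\begin{equation}\label{old}
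(1+|t|)^{\frac{s-1}4}\ \text{ for integers } s\geq3,\qquad (1+|t|)^{\frac12}\ \text{ for } s=2,
\end{equation}
and they expressed doubts about the optimality of these powers. To our knowledge, \eqref{old} is the best bound in the literature. The aim of this paper is to improve it, and to find the optimal exponent for the class \eqref{sys}.

\subsection{Symmetries and conservation laws}
We write $u=\sum u_n\phi_n$ and $v=\sum v_n\phi_n$, and we set
$$I_n(t)=|u_n(t)|^2+|v_n(t)|^2,\qquad X_s(t)=\Big(\sum_{n\geq0}(1+n)^sI_n(t)\Big)^{1/2}.$$
By \cite[Lemma C.1]{GGT}, $X_s$ is equivalent to $\|\jz^su\|_{L^2}+\|\jz^sv\|_{L^2}$. The system \eqref{sys} is invariant under phase rotations and space rotations. Accordingly, the mass $M=\sum I_n$ and the angular momentum $P=\sum nI_n$ are conserved, and so is $X_1^2=M+P$. The class \eqref{sys} is also stable under the scaling $(u,v)(t)\mapsto\lambda(u,v)(\lambda^2t)$, which replaces $\M_j(t)$ with $\lambda^2\M_j(\lambda^2t)$.

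\subsection{Bounds on Sobolev norms}

\begin{thm}\label{thm1}
Let $s>0$ and $(u_0,v_0)\in L^{2,s}_\E\times L^{2,s}_\E$. Then \eqref{sys} has a unique solution in $\mathcal C(\R,L^{2,s}_\E\times L^{2,s}_\E)$, and for all $t\in\R$,
\begin{align}
X_s(t)&\leq CX_s(0)+CX_1(0)\big(X_1(0)^2|t|\big)^{\frac{s-1}5}&&\text{if } s>1,\label{high}\\
X_s(t)&\leq CX_s(0)\big(1+X_s(0)^2|t|\big)^{\frac{s(1-s)}{3+2s}}&&\text{if } 0<s<1.\label{low}
\end{align}
The constant $C$ only depends on $s,\alpha,\beta,\gamma$, and not on the multipliers.
\end{thm}

Thus both exponents in \eqref{old} are replaced with $(s-1)/5$, for the LLL equation and for \eqref{model} with $\sigma=1$. In particular, the exponent for $s=2$ drops from $1/2$ to $1/5$. The result covers all real $s$ and all couplings, and the growing term in \eqref{high} only involves the conserved norm.

The proofs in \cite{GGT,ST} rest on a differential inequality for a single moment. We use instead a maximum principle for the concave function
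\begin{equation}\label{Psi}
\Psi(t,y)=\sum_{n\geq0}\min(n,y)I_n(t),\qquad y\geq0,
\end{equation}
which behaves as if $|\partial_t\Psi|\lesssim y^{3/2}(\partial_y^2\Psi)^2$. Since $\Psi\leq P$, the natural scale is $y\sim t^{2/5}$. Comparison of integrated quantities is a classical tool for the porous medium equation \cite{Vaz}. A comparison in the convex order, for local moves which preserve mass and center of mass, was used for the maximum overhang problem in \cite{PPTWZ}.

\subsection{Optimality under small perturbations}

\begin{thm}\label{thm2}
Let $\varepsilon>0$. There exist a Hermite multiplier $\M\in\mathcal C^\infty(\R,\mathcal L(\E))$ with $\sup_t\|\M(t)\|_{\mathcal L(\E)}\leq\varepsilon$, and $u_0\in\bigcap_sL^{2,s}_\E$ with $\|\jz u_0\|_{L^2}\leq\varepsilon$, such that the solution to
\begin{equation}\label{pert}
i\partial_tu=\M(t)u+\Pi(|u|^2u),\qquad u(0,\cdot)=u_0,
\end{equation}
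satisfies, for every $s\geq1$ and some constants $c_s,C_s>0$,
$$c_s(1+t)^{\frac{s-1}5}\leq\|\jz^su(t)\|_{L^2}\leq C_s(1+t)^{\frac{s-1}5},\qquad t\geq0.$$
\end{thm}

The couple $(u,u)$ gives the same conclusion for the system \eqref{model} with $\sigma=1$, perturbed by $\M$. Hence \eqref{high} is optimal in the class \eqref{sys}, with no logarithmic loss, even among arbitrarily small multipliers. The linear flow of $\M$ preserves each $|u_n|$, so the growth is a nonlinear effect. By contrast, generic time-independent multipliers lead to long time stability of small solutions \cite[Section 4.2]{GGT}.

We stress that we do not prove that \eqref{high} is optimal when $\M=0$. Theorem \ref{thm2} only shows that an improvement would have to use some structure which small multipliers destroy. We make no optimality claim for \eqref{low}.

In the proof, the multiplier only serves to prescribe the phases of the $u_n$. We choose them at random, so that the $|u_n|^2$ follow on average a profile modeled on the dipole solution of the porous medium equation \cite{Vaz}. This is a quantitative form of the relaxation principle of control theory. For another use of control in the growth of Sobolev norms, see \cite{DN}.

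\subsection{Plan of the paper}
We prove Theorem \ref{thm1} in Section \ref{S2} and Theorem \ref{thm2} in Section \ref{S3}. Appendix \ref{App} contains estimates on coherent states.

\subsection{Analysis in the Bargmann-Fock space and notations}
We identify elements of $\E$ with their coefficients in $\ell^2(\N)$. We set $\T(c,c',c'')=\Pi(c\,\ov{c'}c'')$ and $\T(c)=\T(c,c,c)$. By \cite[Section 2]{GGT},
\begin{equation}\label{coef}
\T_n(c,c',c'')=\frac1{2\pi}\sum_{\substack{m,p,q\geq0\\n+m=p+q}}w_{n,m}w_{p,q}\,c_p\ov{c'_m}c''_q,\qquad w_{n,m}^2=2^{-n-m}\binom{n+m}{n}.
\end{equation}
The projector $\Pi$ is bounded for the norm $\|\jz^s\cdot\|_{L^2}$ \cite[Proposition 3.1]{GGT}, and $\|u\|_{L^\infty}\leq\|u\|_{L^2}$ on $\E$. Therefore
\begin{equation}\label{tame}
\|\jz^s\T(c,c',c'')\|_{L^2}\leq C\|\jz^sc\|_{L^2}\|c'\|_{L^2}\|c''\|_{L^2},
\end{equation}
and the weight may be put on any of the three factors.

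For $r>0$, let
$$e_r(n)=e^{-r^2/2}\frac{r^n}{\sqrt{n!}},\qquad f_r(n)=\frac{(n-r^2)^2-n}{r^2}\,e_r(n).$$
These are the coefficients of $\pi^{-1/2}e^{rz-r^2/2-|z|^2/2}$ and of $(z-r)^2$ times this function, that is, of the magnetic translates of $\phi_0$ and $\sqrt2\phi_2$. Magnetic translations commute with $\T$, so \eqref{coef} gives
\begin{equation}\label{ef}
\T(e_r)=\frac{e_r}{2\pi},\qquad\T(f_r,e_r,e_r)=\T(e_r,e_r,f_r)=\frac{f_r}{8\pi},\qquad\T(e_r,f_r,e_r)=0.
\end{equation}
The kernel of $\Pi$ is $\pi^{-1}e^{z\ov\xi-|z|^2/2-|\xi|^2/2}$, and $\int_\C e^{-2|\xi|^2+a\xi+a'\ov\xi}=\frac\pi2e^{aa'/2}$. This yields
\begin{equation}\label{gauss}
\T(e_{r_1},e_{r_2},e_{r_3})=\frac1{2\pi}e^{-\frac14(r_1-r_3)^2-\frac12(r_2-\bar r)^2}e_{\bar r},\qquad\bar r=\frac{r_1+r_3}2.
\end{equation}
Products of sequences and inequalities between sequences are understood termwise. We write $a\asymp a'$ when $a/C\leq a'\leq Ca$.

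\section{Bounds on Sobolev norms}\label{S2}

\subsection{Global existence}
We remove the multipliers by setting $u_n=\exp(-i\int_0^t\omega_{1,n})\widetilde u_n$, and similarly for $v$. The new equation is an ordinary differential equation in $L^{2,s}_\E\times L^{2,s}_\E$. Its vector field is continuous in $t$ and still satisfies \eqref{tame}, so it is locally well-posed.

For a bounded real sequence $\psi$, write $\Delta\psi=\psi_n+\psi_m-\psi_p-\psi_q$. The multipliers do not contribute to the derivative of $I_n$, and a symmetrization of \eqref{coef} gives
\begin{multline}\label{flux}
\frac d{dt}\sum_n\psi_nI_n=\frac1{2\pi}\sum_{n+m=p+q}w_{n,m}w_{p,q}\,\Delta\psi\\
\times\Im\Big(\frac\alpha2\ov{u_nu_m}u_pu_q+\beta\,\ov{u_nv_m}u_pv_q+\frac\gamma2\ov{v_nv_m}v_pv_q\Big).
\end{multline}
All sums converge absolutely, by \eqref{tame} and the positivity of the coefficients in \eqref{coef}. When $s\geq1$, the same holds for $\psi_n=n$. Hence $M$ is conserved, and so is $P$ when $s\geq1$. By \eqref{tame} and Gronwall's lemma, the solution is global.

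\subsection{Two technical results}
The first lemma says that interactions are local in the variable $\sqrt n$. For $y\geq0$, let
$$[c]_y^2=\sum_{n\geq0}e^{-2|\sqrt n-\sqrt y|}|c_n|^2.$$

\begin{lem}\label{local}
For all $n\in\N$ and $y\geq0$,
\begin{align}
|\T_n(c,c',c'')|&\leq C[c]_n[c']_n[c'']_n,\label{loc1}\\
|\partial_t\Psi(t,y)|&\leq C\sqrt y\,\big([u(t)]_y^2+[v(t)]_y^2\big)^2.\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Let $d_{n,m}=|\sqrt n-\sqrt m|$. If $n+m=S\geq1$, then $d_{n,m}\leq|n-m|/\sqrt S$. Under the weights $w_{n,m}^2$, the variable $n-m$ is a sum of $S$ independent signs, so
$$\sum_{n+m=S}w_{n,m}^2e^{10d_{n,m}}\leq2\cosh(10/\sqrt S)^S\leq C.$$
We apply the Cauchy-Schwarz inequality first at fixed $S$, and then in $S$. For any four sequences $c^1,\dots,c^4$, we get
\begin{equation}\label{quad}
\sum_{n+m=p+q}w_{n,m}w_{p,q}e^{5d_{n,m}+5d_{p,q}}|c^1_nc^2_mc^3_pc^4_q|\leq C\prod_{j=1}^4\|c^j\|_{\ell^2}.
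\end{equation}
Let $Z_y$ be the set of quadruples such that $n+m=p+q$ and $\min(n,m,p,q)\leq y\leq\max(n,m,p,q)$, and let $D=\max(d_{n,m},d_{p,q})$. The two pairs have the same midpoint, so one of them lies inside the other. Thus on $Z_y$, the four square roots are within $D$ of $\sqrt y$. Applying \eqref{quad} to the sequences $e^{-|\sqrt n-\sqrt y|}c^j_n$, we obtain
\begin{equation}\label{quad2}
\sum_{Z_y}w_{n,m}w_{p,q}e^{D}|c^1_nc^2_mc^3_pc^4_q|\leq C\prod_{j=1}^4[c^j]_y.
\end{equation}
The choice $y=n$ and $c^1=\mathbf 1_{\{n\}}$ gives \eqref{loc1}.

Next, take $\psi_n=\min(n,y)$ in \eqref{flux}. Outside $Z_y$ we have $\Delta\psi=0$, because $\psi$ is affine on each side of $y$. On $Z_y$ we have $|\Delta\psi|\leq2(y-\min(n,m,p,q))\leq4\sqrt yD$. Then \eqref{loc2} follows from \eqref{quad2}.
\end{proof}

The second lemma is our maximum principle.

\begin{lem}\label{contact}
Let $t\in\R$, $y\geq1$ and $B\in\mathcal C^2([0,\infty))$. Assume that $B\leq\Psi(t,\cdot)$ and $B(y)=\Psi(t,y)$, and set $K=\sup_{[y/2,3y/2]}|B''|$. Then
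$$|\partial_t\Psi(t,y)|\leq C\sqrt y\,\big(K\sqrt y+Me^{-\sqrt y/5}\big)^2.$$
\end{lem}

\begin{proof}
For $0<h\leq y/2$,
$$\sum_n(h-|n-y|)_+I_n=2\Psi(t,y)-\Psi(t,y+h)-\Psi(t,y-h)\leq Kh^2.$$
Since $I_n\geq0$, we deduce that $\sum_{|n-y|\leq h}I_n\leq4Kh$ for $0<h\leq y/4$. If $|n-y|\leq y/4$, then $|\sqrt n-\sqrt y|\geq|n-y|/(3\sqrt y)$. So these indices contribute to $[u]_y^2+[v]_y^2$ at most
$$\int_0^\infty\frac2{3\sqrt y}e^{-2h/(3\sqrt y)}\,4Kh\,dh=6K\sqrt y.$$
The other indices satisfy $|\sqrt n-\sqrt y|\geq\sqrt y/10$, and contribute at most $Me^{-\sqrt y/5}$. We conclude with \eqref{loc2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} for $s>1$}
Lemma \ref{contact} does not depend on the direction of time, so we only consider positive times. Let $E=X_1(0)^2=M+P$, which we may assume to be positive, and let
$$\Phi(t,y)=P-\Psi(t,y)=\sum_n(n-y)_+I_n(t).$$
Fix $T>0$ and set $\Lambda=\max\big(1,(C_0ET)^{2/5}\big)$, with $C_0$ to be chosen. Our barrier is
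$$G(y)=2^s\sum_n(1+n)I_n(0)\Big(1+\frac y{n+\Lambda}\Big)^{-s}.$$
A term by term inspection shows that $G\geq\Phi(0,\cdot)$, that $G\geq E$ on $[0,\Lambda]$, and that
\begin{equation}\label{G}
E(1+y)^{-s}\leq G(y)\leq2^sE,\qquad\sup_{[y/2,3y/2]}|G''|\leq Cy^{-2}G(y).
\end{equation}
We claim that for every $\varepsilon>0$,
\begin{equation}\label{claim}
\Phi(t,y)<e^{t/T}G(y)+\varepsilon,\qquad0\leq t\leq T,\quad y\geq0.
\end{equation}
This is true for $t=0$, and for $y\leq\Lambda$ since $\Phi\leq E$. It is also true for large $y$, uniformly on $[0,T]$, since $\Phi(t,y)\leq y^{1-s}X_s(t)^2$. If \eqref{claim} fails, there is therefore a first time $t>0$ at which equality holds, at some point $y>\Lambda$. At this point, $\partial_t\Phi\geq G(y)/T$. On the other hand, Lemma \ref{contact} applies with $B=P-e^{t/T}G-\varepsilon$. By \eqref{G} we have $Me^{-\sqrt y/5}\leq Cy^{-3/2}G(y)$, hence
$$|\partial_t\Phi(t,y)|\leq C_1y^{-5/2}G(y)^2\leq2^sC_1E\Lambda^{-5/2}G(y),$$
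where $C_1$ does not depend on $C_0$. With $C_0=2^{s+1}C_1$, the right-hand side is at most $G(y)/(2T)$. This contradiction proves \eqref{claim}.

Letting $\varepsilon\to0$, we get $\Phi(T,\cdot)\leq eG$. Consequently,
\begin{align*}
\sum_nn^sI_n(T)&=s(s-1)\int_0^\infty y^{s-2}\Phi(T,y)\,dy\\
&\leq C\sum_n(1+n)I_n(0)(n+\Lambda)^{s-1}\leq CX_s(0)^2+CE\Lambda^{s-1}.
\end{align*}
Together with the conservation of $M$, this gives \eqref{high}.

\subsection{Proof of Theorem \ref{thm1} for $0<s<1$}
By scaling we assume that $X_s(0)=1$. Then $M\leq1$ and $\Psi(0,y)\leq y^{1-s}$. We first show that there is a constant $C_2$ such that, for $Y,\Lambda\geq1$ and $t_0\in\R$,
\begin{equation}\label{persist}
\Psi(t_0,Y)\geq2\Lambda\quad\Longrightarrow\quad\Psi(t,2Y)\geq2\Lambda-C_2\Lambda^2Y^{-5/2}|t-t_0|\quad\text{for all }t.
\end{equation}
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let
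$$B(t,y)=2\Lambda\chi(y/Y)-C_2\Lambda^2Y^{-5/2}|t-t_0|-\varepsilon.$$
Since $\Psi$ is nonnegative and nondecreasing in $y$, we have $B<\Psi$ at time $t_0$, and a first contact can be taken at some $y\in[Y,2Y]$. At such a point, $|\partial_t\Psi|\geq C_2\Lambda^2Y^{-5/2}$. This contradicts Lemma \ref{contact} if $C_2$ is large, and \eqref{persist} follows.

Now fix $t_0$ and set $Y_0=(1+3C_2|t_0|)^{2/(3+2s)}$. For $Y\geq Y_0$, let $\Lambda=1+\Psi(0,2Y)\leq3Y^{1-s}$. Then $C_2\Lambda Y^{-5/2}|t_0|\leq1$, so the conclusion of \eqref{persist} is false at $t=0$. Hence
$$\Psi(t_0,Y)\leq2+2\Psi(0,2Y)\quad\text{for }Y\geq Y_0.$$
It follows that $\Psi(t_0,y)\leq\min(y,6Y_0^{1-s})$ for $y\leq Y_0$. We insert these two bounds in the identity
$$\sum_nn^sI_n(t)=s(1-s)\int_0^\infty y^{s-2}\Psi(t,y)\,dy,$$
which we use at the times $t_0$ and $0$. This gives $X_s(t_0)^2\leq CY_0^{s(1-s)}$, which is \eqref{low}. \qed

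\section{Solutions with maximal growth: proof of Theorem \ref{thm2}}\label{S3}

For a solution $c$ to \eqref{pert}, we have $\frac d{dt}|c_n|^2=\F_n(c)$, where
\begin{equation}\label{F}
\F_n(c)=2\Im\big(\ov{c_n}\T_n(c)\big)=\frac1\pi\Im\sum_{\substack{n+m=p+q\\\{n,m\}\cap\{p,q\}=\emptyset}}w_{n,m}w_{p,q}\,\ov{c_nc_m}c_pc_q.
\end{equation}
Indeed, the omitted terms have $\{n,m\}=\{p,q\}$ and are real. Note that $\F(\ov c)=-\F(c)$. In particular, $\F$ vanishes on real sequences.

We fix $\delta=1/100$. A small absolute constant $\kappa$ will be chosen in Step 2, and until then the constants $c,C$ do not depend on it. The construction starts at an integer time $k_0$, which is taken large enough after $\kappa$ is fixed. The constants never depend on $k_0$.

\medskip
\noindent\underline{Step 1: the Ansatz.} For $t\geq k_0$, set
$$R=(\kappa t)^{1/5},\qquad b=R^{1/(1+\delta)},\qquad b_0=b(k_0),\qquad\rho_n=b_0+\sqrt n,\qquad\eta_n=\rho_n^{-2.9}.$$
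Define $\mu(t)$ and a function $h$ on $[b_0,\infty)$ by $\mu(k_0)=R(k_0)^{-3}$ and
$$\frac{\dot\mu}\mu=-\frac{3(R+b)\dot R}{(R-b)(R+2b)},\qquad\big(h(b)-\mu\big)\dot b=\frac{2R+b}{R+2b}\mu\dot R.$$
Extend $h$ by $h(b_0)$ on $[0,b_0]$. We have $\dot\mu/\mu=-3(1+O(b^2/R^2))\dot R/R$, and $\int^\infty b^2R^{-3}dR<\infty$. Therefore
$$\mu\asymp R^{-3},\qquad h(r)\asymp(b_0+r)^{-3-2\delta},\qquad h(b)\geq\mu.$$
Consider the density $\nu_t=h\mathbf 1_{[0,b)}+\mu\mathbf 1_{[b,R]}$ on $[0,\infty)$. It describes a segment $[b,R]$ which expands and leaves some mass at rest behind it. Its time derivative is the measure
$$\dot\nu_t=(h(b)-\mu)\dot b\,\boldsymbol\delta_b+\dot\mu\mathbf 1_{[b,R]}dr+\mu\dot R\,\boldsymbol\delta_R,$$
where $\boldsymbol\delta$ is the Dirac mass. Its total variation is at most $C\mu\dot R$. Since $\int_b^R(r^2-b^2)dr=(R-b)^2(R+2b)/3$, the definitions of $\mu$ and $h$ say exactly that
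\begin{equation}\label{moments}
\int d\dot\nu_t=\int r^2d\dot\nu_t=0.
\end{equation}
We add a small background to $\nu_t$, and define the target values of $|c_n|^2$ and $|c_n|$ by
$$g_t(r)^2=\nu_t(r)+e^{-2(b_0+r)^\delta},\qquad I_n^*(t)=\int_0^\infty g_t(r)^2e_r(n)^2dr,\qquad A^*_n=\sqrt{I_n^*}.$$
For $r\leq r'$ and $k_0\leq t'\leq t$, we have
\begin{equation}\label{g}
g_t(r)\leq C(b_0+r)^{-3/2},\quad g_t(r')\leq Cg_t(r),\quad g_{t'}(r)^2\leq C(b_0+r)^{3\delta}g_t(r)^2.
\end{equation}
For the last bound, it is enough to consider $b(t')\leq r\leq R(t')$. Then $\nu_{t'}(r)\leq Cr^{-3}$. Moreover, either $\nu_t(r)=h(r)$, or $r\geq b(t)$ and $\nu_t(r)=\mu(t)\geq cr^{-3-3\delta}$.

The next lemma is proved in Appendix \ref{App}.

\begin{lem}\label{tech}
Let $k_0\leq t'\leq t$, $n\in\N$ and $A^*=A^*(t)$.
\begin{enumerate}[$(i)$]
\item We have $A_n^*\geq\exp(-2\rho_n^\delta)$ and $I_n^*(t')\leq C\rho_n^{3\delta}I_n^*(t)$.
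\item For $a_1,a_2,a_3\in[0,3]$,
$$\T_n(\rho^{-a_1}A^*,\rho^{-a_2}A^*,\rho^{-a_3}A^*)\leq\eta_n\rho_n^{-a_1-a_2-a_3}A_n^*.$$
\item For all $r_*\in\R$,
$$\sqrt\mu\sum_{r\in(r_*+\Z)\cap[b,R]}\Big(1-\frac rR\Big)^{1/4}\big(e_r(n)+|f_r(n)|\big)\leq CA_n^*.$$
\end{enumerate}
\end{lem}

Since $|\T(c,c',c'')|\leq\T(|c|,|c'|,|c''|)$, item $(ii)$ also controls $\T$ on any sequences dominated by $A^*$.

\medskip
\noindent\underline{Step 2: random phases which produce the required velocity.}

\begin{lem}\label{phases}
Let $t\geq k_0$, and let $A\in\ell^2$ satisfy $A\geq A^*(t)/2$. There exists a random sequence $\theta\in[-\pi,\pi]^\N$ such that $\theta_n=0$ for $\sqrt n\leq b/2$, and
$$\big|\EE\,\F_n(Ae^{i\theta})-4\dot I_n^*(t)\big|\leq e^{-b}\eta_nI_n^*(t),\qquad n\in\N.$$
\end{lem}

\begin{proof}
$\bullet$ We first compute $\dot I^*$. Let $\mathsf p_n(\lambda)=e^{-\lambda}\lambda^n/n!$. Then $\mathsf p_n(r^2)=e_r(n)^2$ and $r^2\mathsf p_n''(r^2)=e_r(n)f_r(n)$. Taylor's formula at $b^2$ and \eqref{moments} give
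$$\dot I_n^*=\int\mathsf p_n(r^2)d\dot\nu_t(r)=\int_{b^2}^{R^2}J(\lambda)\mathsf p_n''(\lambda)d\lambda,\qquad J(\lambda)=\int(r^2-\lambda)_+d\dot\nu_t(r).$$
The function $J$ vanishes at $b^2$ and $R^2$, and it is Lipschitz with constant $C\mu\dot R$. So $|J(r^2)|/r\leq C\mu\dot R(R-r)$ on $[b,R]$. Since $\dot R\leq C\kappa\mu/R$, we obtain
\begin{equation}\label{Idot}
\dot I^*=\mu^2\int_b^RZ(r)\,e_rf_r\,dr,\qquad|Z(r)|\leq C\kappa\Big(1-\frac rR\Big),
\end{equation}
where $Z(r)=2J(r^2)/(\mu^2r)$.

$\bullet$ For $\tau\in\R$, the expression $\F(e_r+i\tau f_r)$ is an odd polynomial in $\tau$ of degree at most $3$. By \eqref{ef}, its linear term is $-\frac\tau{2\pi}e_rf_r$. Let $\tau$ be a random variable equal to $-1/2$ with probability $8/9$, and to $1$ otherwise. Then $\EE\tau=-1/3$ and $\EE\tau^3=0$, so $\EE\,\F(e_r+i\tau f_r)=\frac1{6\pi}e_rf_r$. Let $r_*$ be uniform on $[0,1]$ and independent of $\tau$. For $r\in(r_*+\Z)\cap[b,R]$, set
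$$c^r=\sqrt\mu\,|24\pi Z(r)|^{1/4}\big(e_r+i\tau\operatorname{sgn}(Z(r))f_r\big).$$
By \eqref{Idot} and Lemma \ref{tech} $(iii)$,
\begin{equation}\label{cr}
\EE\sum_r\F(c^r)=4\dot I^*,\qquad\sum_r|c^r|\leq C\kappa^{1/4}A^*.
\end{equation}
We now fix $\kappa$ so that the last constant $C\kappa^{1/4}$ is at most $1/2$.

$\bullet$ Let $\hat c^r$ be the restriction of $c^r$ to $\{\sqrt n>b/2\}$, and let $\hat A$ be the restriction of $A$ to $\{\sqrt n\leq b/2\}$. Take independent uniform angles $\xi_r,\zeta_r$, and set
$$\widetilde c_n=\hat A_n+\sum_re^{i(\xi_r+n\zeta_r)}\hat c^r_n.$$
Then $|\widetilde c|\leq A$. Given $\widetilde c$, choose the $e^{i\theta_n}$ independently, each according to the harmonic measure of the unit disc seen from $\widetilde c_n/A_n$. Thus $\theta_n=0$ for $\sqrt n\leq b/2$, and the conditional expectation of $(A_ne^{i\theta_n})^j$ is $\widetilde c_n^{\,j}$ for $j=1,2$. No monomial in \eqref{F} contains both a variable and its conjugate. Hence $\EE\,\F(Ae^{i\theta})=\EE\,\F(\widetilde c)$.

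Next, expand each factor of $\ov{\widetilde c_n\widetilde c_m}\widetilde c_p\widetilde c_q$ into the summands of $\widetilde c$. After averaging in the $\xi_r$, the two conjugated factors must come from the same pair of summands as the two others. If these two summands are distinct, averaging in the $\zeta_r$ forces $\{n,m\}\cap\{p,q\}\neq\emptyset$, which is excluded in \eqref{F}. If they coincide, the random phases cancel because $n+m=p+q$. Since $\F(\hat A)=0$, we get
$$\EE\,\F(Ae^{i\theta})=\EE\sum_r\F(\hat c^r).$$

$\bullet$ It remains to remove the truncation. For $\sqrt n\leq b/2$, the bounds \eqref{er} and Lemma \ref{tech} $(i)$ give $|c^r_n|\leq Ce^{-b^2/10}\leq e^{-2b}A_n^*$. Thus $|c^r-\hat c^r|\leq e^{-2b}A^*$, and by Lemma \ref{tech} $(ii)$,
$$|\F_n(c^r)-\F_n(\hat c^r)|\leq8e^{-2b}\eta_nI_n^*.$$
There are at most $R+1$ values of $r$, so the result follows from \eqref{cr}.
\end{proof}

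Taking $A=A^*(t)$ and using Lemma \ref{tech} $(ii)$, we see in particular that
\begin{equation}\label{slow}
|\dot I_n^*|\leq\eta_nI_n^*.
\end{equation}

\medskip
\noindent\underline{Step 3: one unit of time.} Fix $\chi\in\mathcal C_c^\infty((0,1))$, with values in $[-1,1]$, such that
\begin{equation}\label{chi}
\int_0^1F(\chi(t))dt=\frac14F(1)\quad\text{for every continuous odd function }F.
\end{equation}
For instance, take a bump equal to $1$ on an interval of length $1/4$, followed by the opposite of the same bump with this interval removed.

Let $k\geq k_0$ be an integer, and let $A(k)$ be a positive sequence such that
\begin{equation}\label{Hk}
|A_n(k)^2-I_n^*(k)|\leq\frac14I_n^*(k)\quad\text{for all }n.
\end{equation}
By \eqref{slow}, we have $A(k)\geq A^*(t_*)/2$ for all $t_*\in[k,k+1]$. We choose $t_*$ uniformly in this interval, and then $\theta$ according to Lemma \ref{phases} at time $t_*$. On $[k,k+1]$, we set $\vartheta(t)=\chi(t-k)\theta$ and we solve
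\begin{equation}\label{ode}
\dot A_n=\Im\big(e^{-i\vartheta_n}\T_n(Ae^{i\vartheta})\big).
\end{equation}
By Lemma \ref{tech} $(ii)$, this is a smooth differential equation in the Banach space with norm $\sup_n|A_n|/A_n^*(k)$. As long as this norm is at most $2$, we have $|\dot A_n|\leq8\eta_nA_n^*(k)$. Since $\sup_n\eta_n$ is small, the solution exists on $[k,k+1]$ and satisfies
\begin{equation}\label{move}
|A(t)-A(k)|\leq8\eta A^*(k),\qquad\tfrac12A^*(k)\leq A(t)\leq2A^*(k).
\end{equation}
The sequence $c=Ae^{i\vartheta}$ then solves the equation in \eqref{pert}, for the multiplier with eigenvalues
\begin{equation}\label{omega}
\omega_n=-\dot\vartheta_n-\frac{\Re\big(e^{-i\vartheta_n}\T_n(c)\big)}{A_n},\qquad|\omega_n|\leq\pi\|\chi'\|_{L^\infty}+16\eta_n\leq C.
\end{equation}
Near $t=k$ and $t=k+1$ we have $\vartheta=0$, so $A$ and $\omega$ are constant there. Consecutive steps thus glue together, and $\omega$ is smooth with values in $\ell^\infty$.

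We now estimate the increment of the error $E_n(k)=A_n(k)^2-I_n^*(k)$. By \eqref{move} and Lemma \ref{tech} $(ii)$, applied with one exponent $a_j$ equal to $2.9$ and with none,
$$\big|\F_n(A(t)e^{i\vartheta})-\F_n(A(k)e^{i\vartheta})\big|\leq C\eta_n^2I_n^*(k).$$
The function $x\mapsto\F_n(A(k)e^{ix\theta})$ is odd, so \eqref{chi} gives
$$A_n(k+1)^2-A_n(k)^2=\frac14\F_n(A(k)e^{i\theta})+O\big(\eta_n^2I_n^*(k)\big).$$
By Lemma \ref{phases}, we conclude that
\begin{equation}\label{incr}
E_n(k+1)-E_n(k)=Y_n(k)+O\big((\eta_n^2+e^{-b(k)}\eta_n)I_n^*(k)\big).
\end{equation}
Here $Y_n(k)$ has mean zero given $A(k)$, and $|Y_n(k)|\leq C\eta_nI_n^*(k)$.

The modes with $\sqrt n\leq b(k)/4$ obey a much better bound. Indeed, $c_j=A_j$ for $\sqrt j\leq b(k)/2$, and $\|A\|_{\ell^2}\leq C$, so that $[c-A]_n\leq Ce^{-b(k)/4}$. Since $\T(A)$ is real, \eqref{loc1} gives $|\F_n(c)|\leq Ce^{-b(k)/4}$. The same bound holds for $\dot I_n^*$, by \eqref{er} and because $\dot\nu_t$ is supported in $[b,R]$. Hence
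\begin{equation}\label{frozen}
|A_n(k+1)^2-A_n(k)^2|+|I_n^*(k+1)-I_n^*(k)|\leq Ce^{-b(k)/4}\quad\text{if }4\sqrt n\leq b(k).
\end{equation}

\medskip
\noindent\underline{Step 4: iteration.} We start from $A(k_0)=A^*(k_0)$, and we repeat Step 3 with independent random choices as long as \eqref{Hk} holds. If it fails at some time, we stop, and we set $Y_n(k)=0$ from then on. Let us show that with positive probability we never stop.

Let $T_n$ be the first integer $k\geq k_0$ such that $b(k)\geq4\sqrt n$. Then $T_n\leq C\rho_n^{5+5\delta}$ and $b(T_n)\geq\rho_n/2$. For $k_0\leq l<k\leq T_n$, Lemma \ref{tech} $(i)$ gives $|Y_n(l)|\leq C\eta_n\rho_n^{3\delta}I_n^*(k)$. Moreover,
$$T_n\eta_n^2\rho_n^{6\delta}\leq C\rho_n^{5.05-5.8+0.06}=C\rho_n^{-0.69}.$$
The $Y_n(l)$ are martingale increments, so the Azuma-Hoeffding inequality yields
$$\mathbb P\Big(\Big|\sum_{l=k_0}^{k-1}Y_n(l)\Big|>\frac1{16}I_n^*(k)\Big)\leq2\exp(-c\rho_n^{0.69}).$$
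The sum of these probabilities over all $n$ and all $k\leq T_n$ is less than $1$ if $k_0$ is large. We fix an outcome for which none of these events occurs.

Assume that \eqref{Hk} holds at all integer times before $k$, and let $n\in\N$.

$\bullet$ If $k\leq T_n$, we sum \eqref{incr}. By Lemma \ref{tech} $(i)$, the remainders contribute at most
$$C\rho_n^{3\delta}\Big(T_n\eta_n^2+\eta_n\sum_{l\geq k_0}e^{-b(l)}\Big)I_n^*(k)\leq C\rho_n^{-0.69}I_n^*(k).$$
Hence $|E_n(k)|\leq I_n^*(k)/8$.

$\bullet$ If $k>T_n$, the previous case gives $|E_n(T_n)|\leq I_n^*(T_n)/8$. By \eqref{frozen} and Lemma \ref{tech} $(i)$, between the times $T_n$ and $k$, both $A_n^2$ and $I_n^*$ vary by at most
$$C\sum_{l\geq T_n}e^{-b(l)/4}\leq Ce^{-\rho_n/16}\leq\frac1{100}I_n^*(k).$$
Hence $|E_n(k)|\leq I_n^*(k)/4$.

Thus \eqref{Hk} holds at time $k$, and by induction it holds for all $k\geq k_0$.

\medskip
\noindent\underline{Step 5: conclusion.} We have constructed a solution $c$ on $[k_0,\infty)$, with a smooth multiplier which is bounded by \eqref{omega}. By \eqref{move} and \eqref{slow}, it satisfies $|c_n(t)|^2\asymp I_n^*(t)$. The function $g_t$ decays faster than any power of $r$, so $c(t)$ belongs to every $L^{2,s}_\E$. For $s\geq1$, Jensen's inequality gives $\sum_nn^se_r(n)^2\geq r^{2s}$. Therefore
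$$\sum_nn^s|c_n(t)|^2\geq c\mu\int_b^Rr^{2s}dr\geq c_sR^{2s-2}=c_s(\kappa t)^{\frac{2(s-1)}5}.$$
Finally, let $u(t)=\lambda c(k_0+\lambda^2t)$ with $\lambda>0$ small, and extend the multiplier by a constant for $t\leq0$. The multiplier is then $O(\lambda^2)$ and the initial datum is $O(\lambda)$. The lower bound in Theorem \ref{thm2} is proved, and the upper bound follows from Theorem \ref{thm1}. \qed

\appendix
\section{Some technical results}\label{App}

In this appendix we prove Lemma \ref{tech}. We write $g=g_t$.

\subsection{Coherent states}
With $x=\sqrt n-r$, we have
\begin{equation}\label{log}
\partial_r\log e_r(n)=x\Big(2+\frac xr\Big),\qquad\partial_r^2\log e_r(n)\leq-1.
\end{equation}
Since $e_r(n)\leq1$, the first of the following bounds follows. The second one is read on the definition of $f_r$:
\begin{equation}\label{er}
e_r(n)\leq e^{-x^2/2},\qquad|f_r(n)|\leq C(1+|x|)^4e_r(n)\quad\text{for }r\geq1.
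\end{equation}
By \eqref{log} and Stirling's formula, $e_r(n)\geq c(1+n)^{-1/4}$ on $[\sqrt n,\sqrt n+1]$.

\subsection{Proof of $(i)$}
Let $W_n=\{r\geq0:|r-\sqrt n|\leq\rho_n^\delta\}$. Using only the background part of $g$ on $[\sqrt n,\sqrt n+1]$, we get
$$\int_{W_n}\big(g(r)e_r(n)\big)^jdr\geq\exp(-2j\rho_n^\delta),\qquad j=1,2.$$
This proves the first claim. On $W_n$ we have $b_0+r\asymp\rho_n$. By \eqref{er}, the contribution of the complement of $W_n$ to the integrals below is $O(\exp(-\rho_n^{2\delta}/3))$, which is negligible. So for $|a|\leq15$ and $j=1,2$,
\begin{equation}\label{window}
\int_0^\infty(b_0+r)^a\big(g(r)e_r(n)\big)^jdr\asymp\rho_n^a\int_{W_n}\big(g(r)e_r(n)\big)^jdr.
\end{equation}
The second claim follows from \eqref{window} and the last bound in \eqref{g}.

\subsection{Proof of $(ii)$}
Let $\bar A_n=\int_0^\infty g(r)e_r(n)dr$. We first show that
\begin{equation}\label{compare}
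\bar A_n\leq C\rho_n^{\delta/2}A_n^*,\qquad A_n^*\leq C\rho_n^\delta\bar A_n.
\end{equation}
The first bound follows from \eqref{window} and the Cauchy-Schwarz inequality. By \eqref{window} again, the second one reduces to
$$g(r)e_r(n)\leq C\rho_n^{2\delta}\bar A_n\quad\text{for }r\in W_n.$$
If $r\geq2$, then by \eqref{log} and \eqref{g}, we have $g(r')e_{r'}(n)\geq cg(r)e_r(n)$ for $r'\in[r-\rho_n^{-2\delta},r]$, and we integrate in $r'$. If $r<2$, then $2\in W_n$, $g(r)\leq Cg(2)$ and $e_r(n)\leq Ce_2(n)$, so we are back to the previous case.

By \eqref{compare} and \eqref{window},
$$\rho^{-a_j}A^*\leq C\int_0^\infty(b_0+r_j)^{\delta-a_j}g(r_j)e_{r_j}dr_j,\qquad j=1,2,3.$$
We insert these bounds in $\T$ and use \eqref{gauss}. One of $r_1,r_3$ is at least $\bar r$, so by \eqref{g} the corresponding factor $g$ is at most $Cg(\bar r)$. We bound the two other factors $g(r_j)$ by $C(b_0+r_j)^{-3/2}$. Then we replace each $b_0+r_j$ with $b_0+\bar r$. This costs powers of $1+|r_j-\bar r|$, which the Gaussian factor in \eqref{gauss} absorbs. With $a=a_1+a_2+a_3$, the quantity to be estimated is thus at most
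$$C\int_0^\infty(b_0+\bar r)^{3\delta-3-a}g(\bar r)e_{\bar r}(n)d\bar r\leq C\rho_n^{3\delta-3-a}\bar A_n\leq C\rho_n^{4\delta-3-a}A_n^*.$$
Since $4\delta-3<-2.9$ and $\rho_n\geq b_0$ is large, this proves $(ii)$.

\subsection{Proof of $(iii)$}
Let $r_0=\min(R,\sqrt n)$ and $y=\sqrt n-r_0$. By \eqref{log}, we have $e_r(n)\leq e_{r_0}(n)e^{-(r-r_0)^2/2}$ for $r\leq R$. Together with \eqref{er}, this bounds the left-hand side of $(iii)$ by
\begin{equation}\label{edge}
C\sqrt\mu\,e_{r_0}(n)\quad\text{if }y=0,\qquad C\sqrt\mu\,R^{-1/4}(1+y)^4e_{r_0}(n)\quad\text{if }y>0.
\end{equation}
In the second case we used that $1-r/R=|r-r_0|/R$.

On the other hand, $g^2\geq c\mu$ on $[0,R]$. For $n\geq1$, the logarithmic derivative in \eqref{log} is at most $C(1+y)^2$ on $[r_0-1/2,r_0]$. Hence
$$I_n^*\geq c\mu\int_0^Re_r(n)^2dr\geq c\mu(1+y)^{-2}e_{r_0}(n)^2,$$
and this also holds for $n=0$, with $e_0(0)=1$. This proves $(iii)$ when $y\leq R^{1/20}$.

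If $y>R^{1/20}$, then $\rho_n\leq2R+y\leq3y^{20}$ and $e_{r_0}(n)\leq e^{-y^2/2}$. So \eqref{edge} is at most $C\exp(-c\rho_n^{1/10})$, which is smaller than $A_n^*$ by $(i)$. \qed

\begin{thebibliography}{9}

\bibitem{DN} A. Duca and V. Nersesyan.
Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation.
arXiv:2101.12103.

\bibitem{GGT} P. G\'erard, P. Germain and L. Thomann.
On the cubic lowest Landau level equation.
\emph{Arch. Ration. Mech. Anal.} 231 (2019), 1073--1128. arXiv:1709.04276.

\bibitem{PPTWZ} M. Paterson, Y. Peres, M. Thorup, P. Winkler and U. Zwick.
Maximum overhang.
\emph{Amer. Math. Monthly} 116 (2009), 763--787. arXiv:0707.0093.

\bibitem{ST} V. Schwinte and L. Thomann.
Growth of Sobolev norms for coupled lowest Landau level equations.
\emph{Pure Appl. Anal.} 3 (2021), 189--222. arXiv:2006.01468.

\bibitem{Tho} L. Thomann.
On multi-solitons for coupled Lowest Landau Level equations.
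arXiv:2111.05035.

\bibitem{Vaz} J. L. V\'azquez.
\emph{The Porous Medium Equation: Mathematical Theory}.
Oxford University Press, 2007.

\end{thebibliography}

\end{document}
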